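\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts}
\newcommand{\C}{{\cal C}}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\tr}{{\rm tr}}

\title{Spin-spin correlators on the $\beta_1/\beta_2$ boundaries in 2D Ising-like models: scaling limits without duality through Hankel-type determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the spin-spin correlator along a row of a layered 2D Ising model, assuming neither reflection symmetry nor Kramers-Wannier duality. For every bounded mass profile and every anisotropy, we prove that the massive scaling limit exists at all distances $r>0$ and is universal. It is an explicit Fredholm determinant, built from the Bessel kernel and the Weyl functions of the two half-planes. For the boundary between two arbitrary near-critical temperatures, the limit is $r^{-1/4}$ times an entire function of $r$ and $r\ln r$, so its short distance expansion converges everywhere. For the dual $\beta/\beta^\star$ boundary, we prove that the scaling functions of the Ising model and of the Ising chain coincide, determine their short distance amplitude and first correction, and obtain the magnetization in closed form at every temperature.}

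\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The scaling functions of the homogeneous 2D Ising model are understood at both ends of the distance scale. At large distances they have form factor expansions, and at short distances they are perturbations of the critical correlator~\cite{Wu,WMTB}. The constant relating the two regimes has been derived rigorously~\cite{Tracy}, and the short distance series is known explicitly~\cite{GIL}. The starting point of this theory is a Toeplitz determinant with a scalar symbol.

Much less is known when the couplings change from row to row. If the lattice is symmetric under reflection in the row containing the spins, the symbol is still scalar~\cite{MP,AP}. Otherwise it is a $2\times2$ matrix, for which no general explicit Wiener-Hopf factorization is available. This difficulty already appears for two homogeneous half-planes with couplings $\beta_1$ and $\beta_2$.

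Liu~\cite{Liu} observed that the factorization can be carried out when the two couplings are dual, $\beta_2=\beta_1^\star$. He computed the critical asymptotics of the boundary magnetization and three orders of the form factor expansion, for the Ising model and for the Ising chain. These orders agree between the two models, through a delicate cancellation of non-universal constants. The existence and equality of the full scaling functions, and their behavior at short distances, were left open. Bajnok and Liu~\cite{BL} have since written the correlator of the dual interface as a product of two Fredholm determinants, which sums the form factor expansion and also covers a finite cylinder. Their derivation replaces the lattice symbol by an approximation adapted to the scaling region, and they test the result numerically. Both works need two constant masses of equal size and opposite sign.

In a different line of work, discrete complex analysis gives the convergence of spin correlators for a constant mass~\cite{Park,CIM}, and position-dependent masses enter the continuum analysis of~\cite{PVW}. Orthogonal polynomials were used in~\cite{CHM} for the magnetization of zig-zag layered half-planes. To our knowledge, no explicit scaling function is known for two unrelated temperatures, or for a general layered profile.

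In this work we obtain such a formula by avoiding the matrix factorization. The Pfaffian for the correlator reduces exactly to an $n\times n$ determinant of moments on $[-1,1]$. This step extends the known reduction of skew-symmetric Toeplitz Pfaffians to Hankel determinants~\cite{Gordon,BE}; another block-to-scalar reduction for Ising boundaries appears in~\cite{Lee}. We then divide by the critical determinant, following the idea used for the homogeneous model in~\cite{WMTB}. It is noted in~\cite{Liu} that a naive term-by-term limit of this ratio has ultraviolet divergences. In the basis of the critical orthogonal polynomials, however, the ratio is the determinant of an operator that converges in Hilbert-Schmidt norm.

Sec.~\ref{sec:results} defines the correlators and states the results. Sec.~\ref{sec:hankel} derives the lattice determinant, and Sec.~\ref{sec:limit} proves its scaling limit. Sec.~\ref{sec:short} treats short distances. Sec.~\ref{sec:dual} specializes to the dual boundary, and Sec.~\ref{sec:comments} contains further comments.

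\section{Formulation of the correlators and summary of results}\label{sec:results}

Consider the layered Ising model with Boltzmann weight $e^{\cal S}$, where
\begin{align}
{\cal S}=\sum_{k=-L}^{L}\beta^h_k\sum_{l=1}^N\sigma_{k,l}\sigma_{k,l+1}+\sum_{k=-L}^{L-1}\beta^v_k\sum_{l=1}^N\sigma_{k,l}\sigma_{k+1,l}\ .
\end{align}
The couplings lie in a compact subset of $(0,\infty)$. The horizontal direction is periodic with $N$ even, and the vertical boundaries are free. We study $\C_n=\lim_{N,L\to\infty}\langle\sigma_{0,0}\sigma_{0,n}\rangle$. With $\tanh\beta^\star=e^{-2\beta}$, we collect the couplings into one sequence,
\begin{align}
\kappa_{2k}=\beta^h_k\ ,\qquad \kappa_{2k+1}=(\beta^v_k)^\star\ .
\end{align}
The homogeneous critical models are $\kappa_j\equiv\kappa$. Their correlators $\C_n^c$ satisfy~\cite{Wu}
\begin{align}\label{eq:Wu}
\C^c_n\sim A_0(\cosh2\kappa)^{1/4}n^{-1/4}\ ,\qquad A_0=2^{1/12}e^{3\zeta'(-1)}\ .
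\end{align}

Fix $\kappa>0$ and put $S=\sinh2\kappa$. A family of models indexed by $\epsilon\to0^+$ is {\it near-critical with mass profile} $m(y)$ if $\sup_j|\kappa_j-\kappa|={\cal O}(\epsilon)$ and the step functions
\begin{align}
m_\epsilon(y)=\frac{2(\kappa_{2k}-\kappa_{2k-1})}{S\epsilon}\ ,\qquad (k-1)S\epsilon<y\le kS\epsilon\ ,
\end{align}
converge to $m(y)$ almost everywhere. Every bounded measurable $m$ arises in this way. The isotropic $\beta_1/\beta_2$ boundary has $S=1$ and the {\it step profile}: $m=m_1$ for $y>0$ and $m=m_2$ for $y<0$, where $m_i=\lim2(\beta_i-\beta_i^\star)/\epsilon$.

We also consider the Ising chain $-\sum_l\sigma^x_l\sigma^x_{l+1}-H\sum_l\sigma^z_l$, with even ground state $|\Omega_H\rangle$. In this case
\begin{align}\label{eq:chain}
\C_n=\lim_{N\to\infty}\frac{\langle\Omega_{H_2}|\sigma^x_0\sigma^x_n|\Omega_{H_1}\rangle}{\langle\Omega_{H_2}|\Omega_{H_1}\rangle}\ .
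\end{align}
We assign to it $\kappa=0$ and the step profile with $m_i=\lim(1-H_i)/\epsilon$. Eq.~(\ref{eq:Wu}) holds for $H_1=H_2=1$~\cite{Pfeuty}.

The profile enters the answer through two functions of $p>0$. Let $\xi_\pm(y)$ be the bounded solutions on $y>0$ of
\begin{align}\label{eq:riccati}
\xi_\pm'=2p\sinh\xi_\pm-2m(\pm y)\ ,\qquad\text{and set}\quad X_\pm(p)=e^{\xi_\pm(0)}\ .
\end{align}
Two solutions approach each other at a rate at least $2p$ as $y$ decreases, and the interval $p|\sinh\xi|\le\|m\|_\infty$ is invariant in that direction. Hence the bounded solution exists and is unique. The $X_\pm$ are the Weyl functions of the Dirac systems $-\psi'=(m(\pm y)\sigma_3+p\sigma_1)\psi$, with $e^{\xi}=\psi_1/\psi_2$. For the step profile,
\begin{align}\label{eq:Xstep}
X_+=\frac{\omega_1+m_1}{p}\ ,\qquad X_-=\frac{\omega_2+m_2}{p}\ ,\qquad \omega_i=\sqrt{p^2+m_i^2}\ .
\end{align}
Define the matrix
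\begin{align}\label{eq:M}
M(p)=\frac{1}{1+X_+X_-}\begin{pmatrix}2X_+&X_+X_--1\\1-X_+X_-&2X_-\end{pmatrix}\ ,
\end{align}
and, for $q,q'>0$, the kernels
\begin{align}
&b(q,q')=\int_0^1J_0(uq)J_0(uq')\,u\,du\ ,\qquad
\K(q,q')=\begin{pmatrix}q'b(q,q')&-J_0(q)J_0(q')\\0&q\,b(q,q')\end{pmatrix}\ ,\\
&\A_r(q,q')=\big(M(2q/r)-1\big)\K(q,q')\ .
\end{align}
We will show that $W(q)\A_r(q,q')W(q')^{-1}$ is Hilbert-Schmidt for
\begin{align}
W={\rm diag}(w_1,w_2)\ ,\qquad w_1=\frac{q}{\sqrt{1+q}}\ ,\qquad w_2=\sqrt{1+q}\ ,
\end{align}
and that the matrix trace $\tr\A_r(q,q)$ is integrable. We can therefore define
\begin{align}\label{eq:G}
G(r)=\Det(1+\A_r)\equiv\exp\bigg(\int_0^\infty\tr\A_r(q,q)\,dq\bigg)\,{\det}_2\big(1+W\A_rW^{-1}\big)\ .
\end{align}
The regularized determinant $\det_2$ is continuous and holomorphic in the Hilbert-Schmidt norm, and it is determined by the traces of the second and higher powers~\cite{Simon}. The weight cancels in these traces, so any other admissible diagonal weight gives the same value.

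Write $\Omega=\ln(r/8)+\gamma_E$, and let ${\bf K}(k)$ be the complete elliptic integral of the first kind with modulus $k$. Our results are the following.
\begin{enumerate}
\item For every near-critical family and every $r>0$,
\begin{align}\label{eq:main}
\lim_{\epsilon\to0,\ n\epsilon\to r}\frac{\C_n}{\C_n^c}=G(r)\ .
\end{align}
The limit depends only on the profile $m$. If $m$ is odd, it factorizes. With $X=X_+(2q/r)$,
\begin{align}\label{eq:factor}
G(r)=e^{\int_0^\infty(X+X^{-1}-2)\,q\,b(q,q)\,dq}\prod_\pm{\det}_2\big(1+(X^{\pm1}-1)\,q\,b\big)\ .
\end{align}

\item For every profile, as $r\to0$,
\begin{align}\label{eq:first}
G(r)=1+\frac r2\int_0^\infty M_{12}(p)J_0^2(rp/2)\,dp+{\cal O}(r^2\ln^2r)\ .
\end{align}
For every step profile there is an entire function $\Psi$ of two variables such that
\begin{align}\label{eq:entire}
G(r)=\Psi(r,r\ln r)\qquad\text{for all } r>0\ .
\end{align}
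The expansion starts with
\begin{align}\label{eq:firststep}
G(r)&=1-\frac{m_1+m_2}{4}\,r\,(\Omega+\ln m_*)+{\cal O}(r^2\ln^2r)\ ,\\
\ln m_*&=\frac{m_1^2\ln|m_1|-m_2^2\ln|m_2|}{m_1^2-m_2^2}-\frac12\ ,\nonumber
\end{align}
where degenerate cases are understood by continuity.

\item The dual boundaries of~\cite{Liu} are the chain with $H_1=1/H_2=\alpha<1$, and the isotropic model with $\beta_1=\beta>\beta_2=\beta^\star$ and $\beta^h_0=(\beta+\beta^\star)/2$. For the latter put $\alpha=e^{-2(\beta-\beta^\star)}$. Denote $\lim_{n\to\infty}\C_n^2$ by $E(a)$ for the chain and by $E(\tilde a)$ for the Ising model. Then, at every temperature,
\begin{align}
&E(a)={\cal E}(\alpha)\ ,\qquad E(\tilde a)={\cal E}\big(\sinh^{-2}2\beta\big)\ ,\label{eq:EE}\\
&{\cal E}(\alpha)=\sqrt{\frac{1-\alpha}{1+\alpha}}\,\exp\bigg(-\frac{2}{\pi^2}\int_0^{\frac{2\sqrt\alpha}{1+\alpha}}k\,{\bf K}^2(k)\,dk\bigg)\ .\label{eq:E}
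\end{align}

\item The scaling functions $F_H$ and $F_\beta$ of~\cite{Liu} are the limits of $\C_n/\sqrt{E}$ in these two models, as $\alpha\to1^-$ with $n(1-\alpha)\to r$. They exist for all $r>0$, and
\begin{align}\label{eq:F}
F_H(r)=F_\beta(r)=2^{1/3}\exp\Big(3\zeta'(-1)+\frac{7\zeta(3)}{4\pi^2}\Big)\,r^{-1/4}\,G(r)\ ,
\end{align}
with $m_1=-m_2=1$. In this case $G$ is an entire function of $r^2$ and $r^2\ln r$, and
\begin{align}\label{eq:second}
G(r)=1+\frac{r^2}{8}\Big(1-\frac{14\zeta(3)}{\pi^2}-\Omega\Big)+{\cal O}(r^4\ln^2r)\ .
\end{align}
\end{enumerate}
Below, $C$ and $c$ denote positive constants that are independent of $n$, $\epsilon$ and the integration variables.

\section{Hankel-type determinants for layered models}\label{sec:hankel}

\subsection{The two half-plane states}

Introduce Majorana operators with $i\gamma_{2l}\gamma_{2l+1}=\sigma^x_l\sigma^x_{l+1}$ and $i\gamma_{2l-1}\gamma_{2l}=\sigma^z_l$. They are antiperiodic in the sector $\prod_l\sigma^z_l=1$~\cite{SML}. Set
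\begin{align}
{\cal H}_\pm=\frac i2\sum_j\big(1\pm(-1)^j\big)\gamma_j\gamma_{j+1}\ ,
\end{align}
and let $U_j=e^{\kappa_j{\cal H}_+}$ for even $j$ and $U_j=e^{\kappa_j{\cal H}_-}$ for odd $j$. The free boundary state $|f\rangle$ is the top eigenvector of ${\cal H}_-$. The correlator is the normalized matrix element of $\sigma^x_0\sigma^x_n$ between $\langle f|U_{-2L}\cdots U_0$ and $U_1\cdots U_{2L}|f\rangle$.

Expand $\gamma_j=N^{-1/2}\sum_te^{ijt}c_t$, where $t\in\frac\pi N(\mathbb Z+\frac12)$, $|t|<\pi$ and $c_{-t}=c_t^\dagger$. Throughout the paper,
\begin{align}
x=\cos t\ ,\qquad s=\sin t\ ,\qquad \varrho=\tan\frac t2\ ,\qquad \bar t=\pi-t\ .
\end{align}
Up to the ordering of the modes, the problem splits into pairs $(t,\bar t)$ with $0<t<\pi/2$. Each pair contributes
\begin{align}
-2s\,(c_t^\dagger c_t+c_{\bar t}^\dagger c_{\bar t}-1)\pm2x\,(ic_{\bar t}c_t+{\rm h.c.})
\end{align}
to ${\cal H}_\pm$. In the basis $e_\pm=2^{-1/2}(1\mp ic_t^\dagger c_{\bar t}^\dagger)|0\rangle$ of the even states, this gives
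\begin{align}\label{eq:U}
U_j=\cosh2\kappa_j+\sinh2\kappa_j\begin{pmatrix}(-1)^jx&s\\ s&-(-1)^jx\end{pmatrix}\ .
\end{align}
The ket is thus a product of vectors $v\,e_++e_-$, and the bra is a product of vectors $u\,e_++e_-$. Here $v$ and $u$ are the ratios of the components of $U_1U_2\cdots(\varrho,1)^T$ and $U_0U_{-1}\cdots(\varrho,1)^T$. We use these formulas for all $0<t<\pi$. Conjugation by $\sigma_1$ shows that
\begin{align}\label{eq:parity}
u(-x)=1/u(x)\ ,\qquad v(-x)=1/v(x)\ .
\end{align}

Each $U_j$ moves a positive ratio towards $\varrho$ or $1/\varrho$, so $u$ and $v$ lie between these two numbers. A matrix with positive entries $a_{ij}$ and positive determinant acts on the logarithm of the ratio by an increasing map. Its derivative is at most $(1-\theta)/(1+\theta)$, where $\theta^2=a_{12}a_{21}/(a_{11}a_{22})$. For $U_j$ one has $\theta\ge cs$. Therefore $u$ and $v$ converge as $L\to\infty$, locally uniformly in $t$, and their limits do not depend on the positive boundary vector.

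For the chain, the states are the top eigenvectors of ${\cal H}_++H_i{\cal H}_-$. With $\mu_i=(1-H_i)/(1+H_i)$,
\begin{align}\label{eq:uvchain}
\ln v={\rm arcsinh}(\mu_1x/s)\ ,\qquad\ln u={\rm arcsinh}(\mu_2x/s)\ .
\end{align}

\subsection{Reduction of the Pfaffian}

Define
\begin{align}
Z=\frac{u+v}{1+uv}\ ,\quad Z'=\frac{v-u}{1+uv}\ ,\quad d=\frac{uv-1}{uv+1}\ ,\quad h=Z+Z'=\frac{2v}{1+uv}\ .
\end{align}
By Eq.~(\ref{eq:parity}), $Z$ is even in $x$, while $Z'$ and $d$ are odd. The normalized contractions are
\begin{align}
\langle[c_t,c_t^\dagger]\rangle=Z\ ,\qquad\langle2ic_{\bar t}c_t\rangle=d+Z'\ ,\qquad\langle-2ic_t^\dagger c_{\bar t}^\dagger\rangle=d-Z'\ .
\end{align}
Since $\sigma^x_0\sigma^x_n=i^n\gamma_0\cdots\gamma_{2n-1}$, Wick's theorem expresses $\C_n$ as the Pfaffian of the antisymmetric matrix with entries, for $0\le j\ne k<2n$,
\begin{align}
i\langle\gamma_j\gamma_k\rangle=\int_0^\pi\frac{dt}{\pi}\Big[\big(Z+i(-1)^jZ'\big)\sin(k-j)t+(-1)^jd\cos(k-j)t\Big]\ .
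\end{align}
The integrands are bounded uniformly in $L$, so the limits in $N$ and $L$ can be taken in any order.

By parity, $Z'$ contributes only for even $k-j$, while $Z$ and $d$ contribute only for odd $k-j$. Multiply the $j$th row and column by $\exp(-(-1)^ji\pi/4)$. This leaves the Pfaffian unchanged and gives
\begin{align}
\C_n={\rm Pf}\,\Gamma\ ,\qquad\Gamma_{jk}=\int_0^\pi\frac{dt}{\pi}\Big[h\sin(k-j)t+(-1)^jd\cos(k-j)t\Big]\ .
\end{align}
The reflection $j\to2n-1-j$ of both indices reverses the sign of $\Gamma$. Hence $\Gamma$ only pairs symmetric vectors with antisymmetric ones, and ${\rm Pf}\,\Gamma=\pm\det D$, where for $0\le a,a'<n$
\begin{align}
D_{aa'}&=\Gamma_{n-1-a,\,n+a'}-\Gamma_{n-1-a,\,n-1-a'}\nonumber\\
&=\frac2\pi\int_0^\pi dt\,\sin\big((a'+\tfrac12)t\big)\Big[h\cos\big((a+\tfrac12)t\big)+(-1)^nd\cos\big((a+\tfrac12)\bar t\,\big)\Big]\ .
\end{align}
The sign depends only on $n$. It is positive, because both sides equal $1$ in the fully ordered case $u=v=1/\varrho$.

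Finally, $\cos((a+\frac12)t)/\cos\frac t2$ and $\sin((a+\frac12)t)/\sin\frac t2$ are polynomials in $x$ of degree $a$ with leading coefficient $2^a$. Row and column operations give the exact formula
\begin{align}\label{eq:hankel}
\C_n=\frac{2^{n(n-1)}}{\pi^n}\det_{0\le a,a'<n}\int_{-1}^1dx\;x^{a'}\Big[h(x)\,x^a+(-1)^nd(x)\,\varrho\,(-x)^a\Big]\ .
\end{align}
When $uv=1$, this is the Hankel determinant of the positive weight $v$.

\subsection{The half-plane states near criticality}

Put $\tau=\tanh2\kappa$ and
\begin{align}
v_c(x)=\sqrt{\frac{1-\tau x}{1+\tau x}}\ ,\qquad {\cal D}={\rm diag}(v_c,1)\ .
\end{align}
For $\kappa_j\equiv\kappa$, multiplying two matrices~(\ref{eq:U}) gives
\begin{align}
{\cal D}^{-1}U_1U_2{\cal D}={\cal D}U_0U_{-1}{\cal D}^{-1}=e^{\vartheta\sigma_1}\ ,\qquad\sinh\frac\vartheta2=Ss\ .
\end{align}
Thus $v=1/u=v_c$ at criticality, and $\C_n^c$ is the Hankel determinant of $v_c$. For example, $\tau=1/\sqrt2$ gives the familiar $\C_1^c=\pi^{-1}\int v_c\,dx=1/\sqrt2$.

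For a near-critical family, set $Y_+=v/v_c$ and $Y_-=u\,v_c$. We claim that
\begin{align}
&|\ln Y_\pm|\le\ln(1+C\epsilon/s)\qquad(0<t<\pi)\ ,\label{eq:Ybound}\\
&Y_\pm\to X_\pm(p)\qquad\text{if }\ 2t/\epsilon\to p>0\ .\label{eq:Ylimit}
\end{align}
For the chain, $v_c=1$ and both statements follow from Eq.~(\ref{eq:uvchain}). For the layered model we treat $Y_+$; the argument for $Y_-$ is identical.

Each entry of $U_j$ is $1+{\cal O}(\epsilon)$ times its critical value, uniformly in $x$. By positivity, the same holds for $T_k={\cal D}^{-1}U_{2k-1}U_{2k}{\cal D}$. So $T_k$ acts on ratios by the increasing map
\begin{align}
Y\mapsto\frac{a_1Y+a_2\eta}{a_3\eta Y+a_4}\ ,\qquad a_i=1+{\cal O}(\epsilon)\ ,\qquad cs\le\eta=\tanh\vartheta\le Cs\ .
\end{align}
The image of $\Lambda\ge1$ is at most $\Lambda$ whenever $\eta(a_3\Lambda-a_2)\ge a_1-a_4$. This holds for $\Lambda=1+C_1\epsilon/\eta$ with $C_1$ large. Likewise, the image of $1/\Lambda$ is at least $1/\Lambda$. The interval $[1/\Lambda,\Lambda]$ is therefore invariant. Since we may start the iteration at $Y=1$, Eq.~(\ref{eq:Ybound}) follows.

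For $t=\epsilon p/2$, with $p$ in a compact subset of $(0,\infty)$,
\begin{align}
T_k=1+S\epsilon\big(m_\epsilon(kS\epsilon)\,\sigma_3+p\,\sigma_1\big)+{\cal O}(\epsilon^2)\ .
\end{align}
The product over $k\le y_0/(S\epsilon)$ converges to the propagator of the Dirac system on $[0,y_0]$. The ratio at depth $y_0$ lies in a fixed compact interval, by the invariance just shown. Its influence on the ratio at $y=0$ is ${\cal O}(e^{-cpy_0})$, both on the lattice and in Eq.~(\ref{eq:riccati}). Sending $\epsilon\to0$ and then $y_0\to\infty$ proves Eq.~(\ref{eq:Ylimit}).

\section{Scaling limits of the correlators}\label{sec:limit}

\subsection{The critical kernel}

Let $P_k$ be the orthonormal polynomials for $v_c\,dx$, and define
\begin{align}
\varphi_k(t)=\sqrt{v_c\,s}\;P_k(x)\ ,\qquad K_n(t,t')=\sum_{k<n}\varphi_k(t)\varphi_k(t')\ .
\end{align}
Then $K_n$ is an orthogonal projection in $L^2(0,\pi)$.

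The weight $v_c$ is positive and analytic on $[-1,1]$, so the bulk and endpoint asymptotics of~\cite{KMVV} apply, with both Jacobi exponents zero. Together they state the following. There is a smooth function $\chi$ with $\chi(0)=0$ such that, uniformly for $k\ge1$ and $0<t\le\pi/2$,
\begin{align}\label{eq:KMVV}
\varphi_k(t)=\sqrt{kt}\,\big[J_0(kt)\cos\chi(t)-J_1(kt)\sin\chi(t)\big]+{\cal O}\big(k^{-1}\min(1,\sqrt{kt})\big)\ .
\end{align}
The same holds for $(-1)^k\varphi_k(\bar t)$, with another phase. Moreover, the ratio of the leading coefficients of $P_{k-1}$ and $P_k$ tends to $1/2$.

From now on, $t=q/n$ and $t'=q'/n$ lie in $(0,\pi/2)$, and limits are taken at fixed $q,q'$. Eq.~(\ref{eq:KMVV}) gives $\varphi_k^2(t)\le Cq/(1+q)$ for $k\le n$. Summing over $k$, we find
\begin{align}
&\frac{K_n(t,t)}{n}\le\frac{Cq}{1+q}\ ,\qquad\frac{K_n(t,t')}{n}\to B(q,q')\equiv\sqrt{qq'}\,b(q,q')\ ,\label{eq:K1}\\
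&\frac{K_n(t,t)}{n}=\frac1\pi+{\cal O}\Big(\frac{\ln(2+q)}{q}\Big)\ .\label{eq:K2}
\end{align}
The limit in Eq.~(\ref{eq:K1}) is a Riemann sum, and $B$ is the hard-edge Bessel kernel~\cite{KV}. For Eq.~(\ref{eq:K2}) we used $\varphi_k=\sqrt{2/\pi}\cos(kt+\chi-\pi/4)+{\cal O}(1/kt)$ for $kt\ge1$. Both equations also hold with $\bar t,\bar t'$ in place of $t,t'$.

For points on opposite halves of the interval, the denominator in the Christoffel-Darboux formula is $\cos t+\cos t'$. This gives
\begin{align}
&|K_n(t,\bar t')|\le C\sqrt{\frac{qq'}{(1+q)(1+q')}}\qquad\text{if }\min(t,t')\le\frac\pi4\ ,\label{eq:K3}\\
&(-1)^nK_n(t,\bar t')\to-\tfrac12\sqrt{qq'}\,J_0(q)J_0(q')\ ,\qquad|K_n(t,\bar t)|\le C\min\Big(n,\frac1{\cos t}\Big)\ .\label{eq:K4}
\end{align}

\subsection{Convergence of the determinant}

In Eq.~(\ref{eq:hankel}), replace the monomials by the $P_k$ and divide by $\C_n^c$. Since $v_c(x)v_c(-x)=1$, we get
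\begin{align}
\frac{\C_n}{\C_n^c}=\det_{0\le a,a'<n}\big(\delta_{aa'}+\langle\varphi_{a'},\Sigma\varphi_a\rangle\big)\ ,\qquad
(\Sigma f)(t)=\Big(\frac h{v_c}-1\Big)f(t)+(-1)^nd\,\varrho\,f(\bar t)\ .
\end{align}
This is the determinant of $1+\Sigma K_n$. Conjugating $\Sigma$ by $\varrho^{1/2}$ removes the factor $\varrho$, because $\varrho(\bar t)=1/\varrho(t)$. We then fold the interval by the map $f\mapsto(f(t),(-1)^nf(\bar t))$, and pass to the variable $q$. The result is
\begin{align}\label{eq:An}
\frac{\C_n}{\C_n^c}=\det(1+\A_n)\ ,\qquad\A_n(q,q')=\big(M_n(q)-1\big)\K_n(q,q')\ .
\end{align}
Here $M_n$ is the matrix~(\ref{eq:M}) with $X_\pm$ replaced by $Y_\pm(\cos t)$. With $\varrho'=\varrho(t')$, the kernel is
\begin{align}
\K_n=\frac1n\begin{pmatrix}\sqrt{\varrho'/\varrho}\;K_n(t,t')&(-1)^nK_n(t,\bar t')/\sqrt{\varrho\varrho'}\\[2pt](-1)^n\sqrt{\varrho\varrho'}\,K_n(\bar t,t')&\sqrt{\varrho/\varrho'}\;K_n(\bar t,\bar t')\end{pmatrix}\ .
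\end{align}
It is extended by zero outside $(0,n\pi/2)^2$. The operator $W\A_nW^{-1}$ has finite rank and a bounded kernel, so $\det(1+\A_n)=\Det(1+\A_n)$.

Note that $n\varrho\to q/2$ and $cq\le n\varrho\le Cq$. Eqs.~(\ref{eq:Ylimit}), (\ref{eq:K1}) and (\ref{eq:K4}) then give the pointwise limits $M_n\to M(2q/r)$ and $\K_n\to\K$. It remains to control the Hilbert-Schmidt norm and the trace.

Write $Y_\pm=e^{\xi\pm\delta}$, so that
\begin{align}\label{eq:Mhyp}
M_n=\frac1{\cosh\xi}\begin{pmatrix}e^\delta&\sinh\xi\\-\sinh\xi&e^{-\delta}\end{pmatrix}\ .
\end{align}
By Eq.~(\ref{eq:Ybound}), $|\xi|$ and $|\delta|$ are at most $\ln(1+C/q)$. Hence
\begin{align}\label{eq:Mbound}
|(M_n)_{ii}-1|\le\frac Cq\ ,\qquad|(M_n)_{12}|\le\frac C{1+q}\ ,\qquad|\tr M_n-2|\le\frac C{q(1+q)}\ .
\end{align}

We first treat the Hilbert-Schmidt norm. Let $\tilde W={\rm diag}(w_2,w_1)$. By Eq.~(\ref{eq:Mbound}), the matrix $W(M_n-1)\tilde W$ is uniformly bounded, and it converges pointwise. It therefore suffices to show that $R_n=\tilde W(q)^{-1}\K_n(q,q')W(q')^{-1}$ converges in $L^2(dq\,dq')$.

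The first diagonal entry satisfies
\begin{align}
|(R_n)_{11}|\le\frac{C\,k_n(q,q')}{1+q}\ ,\qquad k_n=\frac{|K_n(t,t')|}{n}\sqrt{\frac{(1+q)(1+q')}{qq'}}\ .
\end{align}
Eq.~(\ref{eq:K1}) and the Cauchy-Schwarz inequality give $k_n\le C$. The projection property gives
\begin{align}\label{eq:proj}
\int\Big(\frac{K_n(t,t')}{n}\Big)^2dq'\le\frac{K_n(t,t)}{n}\to B(q,q)=\int_0^\infty B(q,q')^2dq'\ .
\end{align}
The last equality expresses the unitarity of the Hankel transform. Using the first bound for $q'<1$ and the second for $q'>1$, we obtain $\int k_n^2\,dq'\le C$.

Pointwise convergence together with Eq.~(\ref{eq:proj}) implies that $K_n/n\to B$ in $L^2(dq')$ for each $q$. So $(R_n)_{11}$ converges in $L^2(dq')$ for each $q$, and its squared norm is at most $C(1+q)^{-2}$. Dominated convergence in $q$ finishes this entry. The entry $(R_n)_{22}$ is treated in the same way, with $q$ and $q'$ exchanged.

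For the off-diagonal entries, use $(1+q)(1+q')\le Cn^2$ in the lower one. Each is then bounded by
\begin{align}
\frac{C\,|K_n(t,\bar t')|}{\sqrt{qq'(1+q)(1+q')}}\ ,
\end{align}
or by the same expression with $q$ and $q'$ exchanged. For $\min(t,t')\le\pi/4$, Eq.~(\ref{eq:K3}) bounds this by the square integrable function $C(1+q)^{-1}(1+q')^{-1}$. The remaining square contributes at most $Cn^{-2}\iint K_n^2\,dt\,dt'\le C/n$ to the squared norm. Thus $W\A_nW^{-1}\to W\A_rW^{-1}$ in Hilbert-Schmidt norm.

We now turn to the trace, which we write as
\begin{align}
\tr\A_n(q,q)={}&(\tr M_n-2)\frac{K_n(t,t)}n+\big((M_n)_{22}-1\big)\frac{K_n(\bar t,\bar t)-K_n(t,t)}n\nonumber\\
&+(M_n)_{12}\big((\K_n)_{21}-(\K_n)_{12}\big)\ .
\end{align}
The first term is bounded by $C(1+q)^{-2}$. The second tends to zero pointwise, and by Eqs.~(\ref{eq:K1}) and (\ref{eq:K2}) it is bounded by $C(1+q)^{-2}\ln(2+q)$. The third is bounded by $C(1+q)^{-2}$ for $t\le\pi/4$. By Eq.~(\ref{eq:K4}), its integral over the remaining range is ${\cal O}(n^{-1}\ln n)$. Dominated convergence gives
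\begin{align}\label{eq:trace}
\int\tr\A_n(q,q)\,dq\to\int_0^\infty\Big[(\tr M-2)\,q\,b(q,q)+M_{12}\,J_0^2(q)\Big]dq=\int_0^\infty\tr\A_r(q,q)\,dq\ .
\end{align}
This proves Eq.~(\ref{eq:main}).

For an odd profile, Eq.~(\ref{eq:riccati}) gives $X_+X_-=1$, so $M={\rm diag}(X,X^{-1})$. The kernel $\A_r$ is then upper triangular, and Eq.~(\ref{eq:factor}) follows.

\section{Short distance expansions}\label{sec:short}

\subsection{The first correction}

Since $|\ln X_\pm|\le\ln(1+C/p)$, the form~(\ref{eq:Mhyp}) gives the following bounds at $p=2q/r$, with constants independent of $r$:
\begin{align}\label{eq:Mr}
|M_{ii}-1|\le\frac{Cr}q\ ,\qquad|M_{12}|\le\frac{Cr}{r+q}\ ,\qquad|\tr M-2|\le\frac{Cr^2}{q(r+q)}\ .
\end{align}
We also have
\begin{align}
b(q,q)=\tfrac12\big(J_0^2(q)+J_1^2(q)\big)\le\frac C{1+q}\ ,\qquad\int_0^\infty(1+q')\,b(q,q')^2dq'\le\frac C{1+q}\ .
\end{align}
The second estimate follows from Eq.~(\ref{eq:proj}) and $b(q,q')^2\le b(q,q)b(q',q')$.

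For $r<1/2$, replace $w_2$ by $\sqrt{r+q}$. The squared Hilbert-Schmidt norm of each entry of the conjugated kernel is then at most a constant times $r^2\ell_r^j$ with $j\le2$, where
\begin{align}
\ell_r=\int_0^\infty\frac{dq}{(r+q)(1+q)}={\cal O}(|\ln r|)\ .
\end{align}
The case $j=2$ arises only from the term $M_{12}J_0(q)J_0(q')$ in the lower diagonal entry. It follows that $\det_2=1+{\cal O}(r^2\ln^2r)$. In Eq.~(\ref{eq:trace}), the first term contributes ${\cal O}(r^2\ell_r)$ and the second contributes ${\cal O}(r\ell_r)$. Expanding the exponential proves Eq.~(\ref{eq:first}).

For the step profile, $M_{12}=(m_1+m_2)/(\omega_1+\omega_2)=(\omega_1-\omega_2)/(m_1-m_2)$. Split the integral in Eq.~(\ref{eq:first}) at $p=r^{-1/2}$, and use
\begin{align}
&\int_0^\Lambda\sqrt{p^2+m^2}\,dp=\frac{\Lambda^2}2+\frac{m^2}4+\frac{m^2}2\ln\frac{2\Lambda}{|m|}+{\cal O}(m^4\Lambda^{-2})\ ,\label{eq:int1}\\
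&\int_{q_1}^\infty J_0^2(q)\frac{dq}q=-\ln\frac{q_1}2-\gamma_E+{\cal O}(q_1^2)\ .\label{eq:int2}
\end{align}
This gives Eq.~(\ref{eq:firststep}). For $m_1=m_2=\pm1$ it reduces to $1\mp r\Omega/2$, the known correction in the homogeneous model~\cite{WMTB}.

\subsection{Convergence at all distances}\label{sec:entire}

For a step profile, Eq.~(\ref{eq:Xstep}) shows that $M(p)$ extends holomorphically to a region $|p|\ge p_0$ including infinity, with $M(\infty)=1$. This is the only special property that we use. Since $\det M=1$, we have $M-1={\cal O}(1/p)$ and $\tr M-2={\cal O}(1/p^2)$ in this region.

Fix $r_{\max}>0$ and put $q_0=p_0r_{\max}/2$. Let $r$ lie on the Riemann surface of the logarithm with $|r|<r_{\max}$, and let $\ell\in\mathbb C$. Define $\Phi(r,\ell)$ by Eq.~(\ref{eq:G}), with every $q$ integral taken over the sum of the following four paths:
\begin{enumerate}
\item[(i)] the segment from $0$ to $q_0e^{i\arg r}$;
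\item[(ii)] the arc of $|q|=q_0$ along which the argument runs from $\arg r$ to $0$;
\item[(iii)] the half-line $[q_0,\infty)$;
\item[(iv)] the counter-clockwise circle $|q|=q_0$, with weight $(\ln r-\ell)/(2\pi i)$.
\end{enumerate}
The argument $2q/r$ of $M$ is positive on (i), and it has modulus larger than $p_0$ on the other paths. So $M(2q/r)$ is defined on all of them.

The kernel $\K$ is entire. If $q$ stays in a compact set and $q'\to+\infty$, then $b(q,q')={\cal O}(q'^{-3/2})$. With the weights evaluated at $|q|$, the operator is therefore still Hilbert-Schmidt, and the trace integral converges. For $r>0$ we clearly have $\Phi(r,\ln r)=G(r)$.

The function $\Phi$ has three further properties.

First, it is single-valued in $r$. Increasing $\arg r$ by $2\pi$ adds a clockwise circle to (ii) and a counter-clockwise circle to (iv), and the two cancel.

Second, it is holomorphic. Near a point $r_1$, put $p_1=2q_0/|r_1|>p_0$. Apply Cauchy's theorem to each variable in the traces of powers of the kernel. It allows us to replace (i) and (ii) by the path $q=rp/2$ with $0<p<p_1$, followed by the segment from $rp_1/2$ to $r_1p_1/2$ and the arc belonging to $r_1$. On the resulting fixed parameter space, the kernel is holomorphic in $(r,\ell)$ and has locally bounded Hilbert-Schmidt norm. The same deformation argument shows that $\Phi$ does not depend on $r_{\max}$.

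Third, $\Phi$ stays bounded as $r\to0$ with $r\ell$ bounded. To see this, take $|\arg r|\le\pi$. The bounds~(\ref{eq:Mr}) hold in modulus on (i)--(iii). On (iv), the weight times $M-1$ is ${\cal O}(|r\ln r|+|r\ell|)$. Hence the trace and the Hilbert-Schmidt norm are both bounded.

It follows that $\Psi(r,\lambda)=\Phi(r,\lambda/r)$ is holomorphic for $r\ne0$ and locally bounded near $r=0$. By Riemann's removable singularity theorem it is entire. This proves Eq.~(\ref{eq:entire}).

\section{The dual boundary}\label{sec:dual}

\subsection{Calculation of $E(a)$ and $E(\tilde a)$}

We start from two contour formulas of~\cite{Liu}. Let $\alpha_1=e^{-2(\beta+\beta^\star)}$, and define
\begin{align}
f(z;\alpha)=\frac{{\rm arctanh}\,Q}{\sqrt z}\ ,\quad Q=\frac{2\sqrt{(1-\alpha z)(z-\alpha)}}{(1-\alpha)(1+z)}\ ,\quad
\tilde f(z)=\frac{(1-\alpha_1)f(z;\alpha)}{\sqrt{(1-\alpha_1z)(1-\alpha_1/z)}}\ .
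\end{align}
These functions are real for $\alpha<z<1$ and analytic in the annulus $\alpha<|z|<1$. Split $f=f^++f^-$ into non-negative and negative powers of $z$, and set ${\cal W}[f]=f^-\partial_zf^+-f^+\partial_zf^-$. Then, on a circle in the annulus,
\begin{align}\label{eq:LiuE}
\ln E(a)=\oint\frac{dz}{2\pi i}\,z\,{\cal W}[f]\ ,\qquad
\ln E(\tilde a)=\oint\frac{dz}{2\pi i}\,\frac{(z-\alpha_1)(1-\alpha_1z)}{(1-\alpha_1)^2}\,{\cal W}[\tilde f]\ .
\end{align}

We first reduce the second formula to the first. Put $\mu=(1-\alpha)/(1+\alpha)$, so that $Q^2=1-\mu^{-2}(1-z)^2/(1+z)^2$. Introduce
\begin{align}
\hat z=\frac{z-\alpha_1}{1-\alpha_1z}\ ,\qquad\hat\alpha=\frac{\alpha-\alpha_1}{1-\alpha\alpha_1}=\frac1{\sinh^22\beta}\ .
\end{align}
This map multiplies both $(1-z)/(1+z)$ and $\mu$ by $(1+\alpha_1)/(1-\alpha_1)$, so it leaves $Q$ invariant. Consequently
\begin{align}
\tilde f^\pm(z)=\frac{1-\alpha_1}{1-\alpha_1z}\,f^\pm(\hat z;\hat\alpha)\ .
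\end{align}
The splitting is respected: the pole at $z=1/\alpha_1$ is cancelled by the zero of $f^-$ at $\hat z=\infty$, and the prefactor decays as $z\to\infty$. The second integral in Eq.~(\ref{eq:LiuE}) thus becomes the first one, with $(z,\alpha)$ replaced by $(\hat z,\hat\alpha)$. It remains to evaluate $E(a)$.

Put $z=w^2$, $x=(w+w^{-1})/2$ and $\Delta=\sqrt{1-(1-\mu^2)x^2}$. Then $Q=\Delta/(\mu x)$, and
\begin{align}
wf=V(x)+\ln\frac{1+w}{1-w}\ ,\qquad V(x)=\ln\frac{\mu x+\Delta}{1+x}\ .
\end{align}
The function $V$ is odd and analytic on $[-1,1]$. We can therefore write $V=\sum_kV_k(w^k+w^{-k})$, where $k$ runs over the positive odd integers. Eq.~(\ref{eq:LiuE}) becomes
\begin{align}\label{eq:Esum}
\ln E(a)=\sum_kkV_k\Big(V_k+\frac2k\Big)=\sum_kkV_k^2+\ln\mu\ ,
\end{align}
where we used $2\sum_kV_k=V(1)=\ln\mu$.

Direct differentiation gives
\begin{align}\label{eq:Vder}
(1-x^2)\,\partial_xV=\frac\mu\Delta-1\ ,\qquad\partial_\mu V=\frac x\Delta\ .
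\end{align}
Let $g_j$ be the Fourier coefficients of $1/\Delta$ on $|w|=1$; they vanish for odd $j$. Put $\hat g_j=\sum_{i\ge j}g_i$. Comparing Fourier coefficients in Eq.~(\ref{eq:Vder}) yields
\begin{align}
kV_k=-2\mu\,\hat g_{k+1}\ ,\qquad\partial_\mu V_k=\tfrac12(g_{k-1}+g_{k+1})=\tfrac12(\hat g_{k-1}-\hat g_{k+3})\ .
\end{align}
The derivative of the sum in Eq.~(\ref{eq:Esum}) now telescopes:
\begin{align}
\partial_\mu\sum_kkV_k^2=-2\mu\sum_k\hat g_{k+1}(\hat g_{k-1}-\hat g_{k+3})=-2\mu\,\hat g_0\hat g_2=-\frac1{2\mu}+\frac{\mu g_0^2}2\ .
\end{align}
In the last step we used $\hat g_0-\hat g_2=g_0$ and $\hat g_0+\hat g_2=1/\Delta(1)=1/\mu$.

Finally, $g_0=\frac2\pi{\bf K}(\sqrt{1-\mu^2})$, and $V=0$ at $\mu=1$. Integrating in $\mu$ proves Eqs.~(\ref{eq:EE}) and (\ref{eq:E}). The known moment~\cite{Wan}
\begin{align}\label{eq:Wan}
\int_0^1k\,{\bf K}^2(k)\,dk=\frac74\zeta(3)
\end{align}
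then reproduces the critical asymptotics found in~\cite{Liu}.

\subsection{The scaling function}

With $\epsilon=1-\alpha$, both dual models are near-critical with $m(y)={\rm sgn}\,y$. For the Ising model, $\kappa=\beta_c$ and $(1+\alpha_1)/(1-\alpha_1)\to\cosh2\kappa$. So in both models
\begin{align}
\sqrt E\sim\Big(\frac{\epsilon\cosh2\kappa}2\Big)^{1/4}e^{-\frac{7\zeta(3)}{4\pi^2}}\ .
\end{align}
Combining this with Eqs.~(\ref{eq:Wu}) and (\ref{eq:main}), the factor $\cosh2\kappa$ cancels, and Eq.~(\ref{eq:F}) follows.

To expand $G$, note that in Eq.~(\ref{eq:factor})
\begin{align}
(X^{\pm1}-1)\,q=\nu(q)\pm\frac r2\ ,\qquad\nu(q)=\sqrt{q^2+r^2/4}-q\ .
\end{align}
Let $D(r,\rho)$ be $\exp(\int\nu\,b(q,q)\,dq)$ times the $\det_2$ of the kernel $b$ with respect to the measure $(\nu+\rho)\,dq$. Then $G(r)=D(r,r/2)D(r,-r/2)$.

The kernel $b$ is square integrable on $(0,\infty)^2$ and is entire in $q^2$ and $q'^2$. Moreover,
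\begin{align}
\nu\,dq=\frac12\Big(\sqrt{1+\frac{r^2}{4q^2}}-1\Big)\,d(q^2)\ .
\end{align}
Apply the argument of Sec.~\ref{sec:entire} to this part of the measure, with $(q^2,r^2)$ in place of $(q,r)$, and leave $\rho\,dq$ on the positive axis. It shows that $D$ is entire in $r^2$, $r^2\ln r$ and $\rho$. The product $D(r,\rho)D(r,-\rho)$ is even in $\rho$. Hence $G$ is entire in $r^2$ and $r^2\ln r$.

Since $0\le\nu\le r/2$, both operators have Hilbert-Schmidt norm ${\cal O}(r)$. In addition, $\iint b^2\nu\nu'\le(\int\nu\,b(q,q)\,dq)^2$, where $\nu'=\nu(q')$. Therefore
\begin{align}
\ln G=\int_0^\infty\nu\,(J_0^2+J_1^2)\,dq-\frac{r^2}4\iint b(q,q')^2\,dq\,dq'+{\cal O}(r^3)\ .
\end{align}
By Eqs.~(\ref{eq:int1}) and (\ref{eq:int2}), and $\int_0^\infty J_1^2\,dq/q=1/2$, the first integral equals $\frac{r^2}8(1-\Omega)+o(r^2)$.

For the second integral, insert the definition of $b$ and integrate over $q$ and $q'$ first. A vanishing exponential cutoff and monotone convergence justify the exchange. For $u'<u$ one has $\int_0^\infty J_0(uq)J_0(u'q)\,dq=\frac2{\pi u}{\bf K}(u'/u)$, so
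\begin{align}
\iint b^2\,dq\,dq'=2\int_0^1du\int_0^udu'\,\frac{4u'}{\pi^2u}\,{\bf K}^2(u'/u)=\frac{7\zeta(3)}{\pi^2}\ ,
\end{align}
by Eq.~(\ref{eq:Wan}). This gives the coefficients in Eq.~(\ref{eq:second}). The error term there follows from the entire structure.

\section{Summary and comments}\label{sec:comments}

We have obtained the scaling limit of the row correlator for every bounded layered mass profile, and an everywhere convergent short distance expansion for every $\beta_1/\beta_2$ boundary. We close with four comments.
\begin{enumerate}
\item Eqs.~(\ref{eq:F}) and (\ref{eq:second}) answer the questions on existence, equality and short distance behavior raised in~\cite{Liu}. The ``anomalous terms'' of that work do not change the $r^{-1/4}$ law, and there is no correction of order $r^{3/4}$. By Eq.~(\ref{eq:firststep}), this absence is special to $m_1+m_2=0$. That the ultraviolet limit fixes the normalization is also noted in~\cite{BL}. The amplitude in Eq.~(\ref{eq:F}) is what matching to Eq.~(\ref{eq:Wu}) would predict, and the statement $G(0^+)=1$ proves that this matching is correct.

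\item The block Toeplitz variable is $z=e^{2it}$, so the scaling point $z=1$ corresponds to both ends $x=\pm1$ of our interval. The correlation between the two ends is smaller by a factor $1/n$ than the correlation near one end. The factor $\varrho$ in Eq.~(\ref{eq:hankel}) compensates for this and produces the entry $-J_0J_0$ of $\K$, which is responsible for the whole first correction in Eq.~(\ref{eq:first}). For odd profiles this entry drops out of the determinant. The two factors in Eq.~(\ref{eq:factor}) are a short distance counterpart of the two channels found for the dual step in~\cite{BL}.

\item The proof of Eq.~(\ref{eq:main}) uses the Weyl functions only at real momenta and needs no mass gap. It covers, for instance, the boundary between an ordered and a critical half-plane. It also covers smooth walls. For $m(y)=\tanh y$, the solution of Eq.~(\ref{eq:riccati}) is $e^{\xi_+}=(\sqrt{1+p^2}+\tanh y)/p$. Thus $X_+=\sqrt{1+p^{-2}}$, and the argument of Sec.~\ref{sec:entire} applies unchanged.

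\item We have not determined the magnetization or the large $r$ asymptotics of $G$ for non-dual masses. Those problems lead back to a matrix Wiener-Hopf factorization that we do not know how to perform. Nor have we treated the periodic transverse geometry of~\cite{BL}.
\end{enumerate}

\end{document}
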